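# When does selection show in a Λ-genealogy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the genealogy of the Λ-lookdown model with selection and mutation to the neutral Λ-coalescent. Let φ(n) be the mean rate at which the coalescent loses blocks when it has n of them. If Σ(n/φ(n))² < ∞, we show that the genealogy of the whole population has the same null sets with and without selection, although the usual Girsanov formula is not available. If the series diverges, the coalescent comes down from infinity and there are finitely many types, we show that one genealogical tree, stripped of its types, determines almost surely the relative fitness of every individual. For the Beta(2−β, β)-coalescents with 1 < β < 2, selection can be read from the tree exactly when β ≤ 3/2. We also bound the information about selection carried by a finite sample, for every Λ.

## 1 Introduction

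Let $\Lambda$ be a finite nonzero measure on $[0,1)$, and let $\nu(dp)=p^{-2}\Lambda(dp)$ on $(0,1)$. In the Λ-coalescent of Pitman [20] and Sagitov [21], any given $k$ out of $n$ blocks merge at rate $\lambda_{n,k}=\int p^{k-2}(1-p)^{n-k}\Lambda(dp)$. Put
$$\phi(n)=\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k}=\Lambda(\{0\})\binom n2+\int\big(np-1+(1-p)^n\big)\,\nu(dp).$$
The sequence $\phi(n)/n$ is nondecreasing. Schweinsberg [22] proved that the coalescent has finitely many blocks at all positive times if and only if $\sum_{n\ge2}1/\phi(n)<\infty$. In that case we write $\Lambda\in\mathbf{CDI}$.

Bah and Pardoux [2] added selection to the lookdown construction of Donnelly and Kurtz [10], and proved that fixation occurs in finite time exactly when $\Lambda\in\mathbf{CDI}$. Much is now known about the type frequencies in such models, and about the graph of potential ancestors introduced by Krone and Neuhauser [18]: see [1, 6, 11, 12, 13, 14]. Our subject is the true genealogy. Is it still, up to a change of measure, a Λ-coalescent? If it is not, can fitness be read from it?

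For Kingman's coalescent, the first question was answered by Depperschmidt, Greven and Pfaffelhuber [9, Theorem 2]. They extended Dawson's Girsanov formula [7] to tree-valued processes, so that almost sure properties of the neutral tree persist under selection. That argument needs Gaussian noise. When $\Lambda(\{0\})=0$, subtracting the jumps from a frequency path reveals its drift, and the path laws with and without selection are mutually singular.

The second question has been studied by approximation and simulation. Dayarian and Shraiman [8] and Neher, Russell and Shraiman [19] infer fitness from the shape of a tree. Koskela and Wilke Berenguer [17] find that weak selection hardly changes certain summary statistics of multiple-merger genealogies.

We use the model of [2], with more types and with mutation. The type space $E$ is a standard Borel space, $a:E\to[0,\alpha]$ is measurable, and $m(z,dz')$ is a kernel with total mass bounded by $\bar m$. The type on level $i\ge1$ at time $t$ is $\eta_t(i)$. The initial types are i.i.d. with law $\mu$. Three mechanisms act.

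1. *Births.* At each atom $(t,p)$ of a Poisson process with intensity $dt\,\nu(dp)$, each level takes part independently with probability $p$. In addition, each pair of levels takes part in a birth of its own at rate $\Lambda(\{0\})$. The individual on the lowest participating level puts a child of its type on every other participating level. The other individuals move up, keeping their order.
2. *Deaths.* Crosses fall on each level at rate $\alpha$. A cross kills an individual of type $z$ with probability $a(z)/\alpha$, and those above it then move down one level.
3. *Mutations.* An individual of type $z$ changes its type at rate $m(z,dz')$.

The model of [2] has $E=\{b,B\}$, $a(b)=\alpha$, $a(B)=0$ and $m=0$.

We shall see that the types at time $t$ are exchangeable. Let $X_t$ be their limiting empirical measure. Fix $T>0$. The *relative fitness* of individual $i$ at time $T$ is $X_T(a)-a(\eta_T(i))$. The *genealogy* is $\Pi=(\Pi_s)_{0\le s\le T}$, where $i$ and $j$ are in the same block of $\Pi_s$ if the individuals on these levels at time $T$ have the same ancestor at time $T-s$. We call $s$ the depth, and we call the blocks *clades*. If $a\equiv0$, then $\Pi$ is the Λ-coalescent.

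Both questions are decided by the condition
$$\sum_{n\ge2}\Big(\frac{n}{\phi(n)}\Big)^2<\infty, \tag{1.1}$$
which implies $\Lambda\in\mathbf{CDI}$ by the Cauchy–Schwarz inequality.

- If (1.1) holds, the laws of the genealogy with and without selection are equivalent, even when all ancestral types are observed (Theorem 3.1).
- If $\Lambda\in\mathbf{CDI}$, (1.1) fails and $E$ is finite, the relative fitness of every individual is almost surely a function of $\Pi$ alone (Theorem 4.1).

Here is a heuristic for (1.1). The depth at which $N$ ancestors remain is typically of order $N/\phi(N)$. Over that time, selection distorts the number of ancestors of each type by a relative amount $\alpha N/\phi(N)$, while the sampling noise is $N^{-1/2}$. Summing the squared ratio over dyadic values of $N$ gives (1.1). This does not explain how to see the distortion, since the past frequencies are not observed and the number of ancestors has much larger fluctuations. Section 4 deals with that difficulty.

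Some of our tools have precedents. The change of measure in Section 2.2 is in the spirit of spinal and Feynman–Kac formulas for ancestral lines [3, 23]. Conditioning a genealogy on the frequency path is the idea of [16, 4], and time reversal of frequency processes with jumps appears in [15]. The versions that we need are proved below.

Section 2 constructs the genealogy and gives two descriptions of its law. Section 3 proves equivalence, and Section 4 reconstructs fitness. Section 5 draws the consequences, in particular for Beta-coalescents.

We write $\mathrm{Ent}(Q|P)$ for relative entropy. The notation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means that both $f\lesssim g$ and $g\lesssim f$.

## 2 The lookdown process and its genealogy

### 2.1 Construction

Fix $n$ and read the marks (births, crosses and mutations) backward from time $T$. Let $R^n_0=n$. When $k\ge2$ of the levels $1,\dots,R^n_s$ take part in a birth, $R^n$ decreases by $k-1$. When a cross falls on one of these levels, $R^n$ increases by one.

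This is the dual chain of [2, Section 3.3]. It is nondecreasing in $n$ and is dominated by a Yule process of rate $\alpha$. The contents of the first $R^n_s$ levels at time $T-s$, for all $s\le T$, are determined by finitely many marks and by the initial types on the first $R^n_T$ levels. This defines the model, consistently in $n$.

The *marked genealogy* consists of $\Pi$ and of the type of every ancestor at every time in $[0,T]$. Its law is denoted by $P^a$, and that of its restriction to the first $n$ individuals by $P^a_n$. The laws for $a\equiv0$ are $P^0$ and $P^0_n$. The number of blocks at depth $s$ is $N_s$.

**Lemma 2.1.**

(i) *The map $\Lambda\mapsto P^a_n$ is continuous from the weak topology to total variation.*

(ii) *$P^a_n\ll P^0_n$.*

(iii) *If $\Lambda\in\mathbf{CDI}$, then $N_s\le\sup_nR^n_s<\infty$ a.s. for every $s>0$. The law of $(\eta_t(i))_{i\ge1}$ is continuous in total variation in $t>0$. If $E$ is finite, $P^a$ is continuous in total variation in $\mu$.*

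*Proof.* (i) The marks met by $R^n$ form a jump process whose rates depend on $\Lambda$ only through the $\lambda_{j,k}$. These are continuous in $\Lambda$, and the Yule bound is uniform.

(ii) Number the crosses in the order in which $R^n$ meets them. For a fixed finite set of integers, trace the lineages back as if exactly the crosses with these numbers were lethal. The levels of the lineages depend only on marks already passed, so the resulting marked genealogy has law $P^0_n$. The true marked genealogy is one of these countably many.

(iii) We argue as in [2, Section 4.2]. Let $f(j)=\sum_{k>j}1/\phi(k\vee k_0)$. At $j>k_0$, the generator of $R^n$ applied to $f$ is at least $1-\alpha j/\phi(j)$, which exceeds $1/2$ if $k_0$ is large. So the mean time needed to reach $\{1,\dots,k_0\}$ is at most $2f(1)$, and this tends to $0$ as $k_0\to\infty$. Together with the Yule bound, this shows that $(R^n_s)_n$ is tight, hence a.s. bounded.

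The whole marked genealogy therefore involves finitely many initial types, which gives continuity in $\mu$. Moreover, with probability tending to one, $\sup_nR^n$ meets no mark between depths $t$ and $t'$ as $t'\to t>0$. This gives continuity in $t$. □

### 2.2 A change of measure

Say that $\Lambda$ has *finite rate* if $\Lambda(\{0\})=0$ and $\nu$ is finite. Every $\Lambda$ is the weak limit of the finite rate measures
$$\Lambda_\varepsilon=\Lambda|_{(\varepsilon,1)}+\Lambda(\{0\})\delta_\varepsilon .$$
In the rest of Section 2, $\Lambda$ has finite rate. We denote the births by $(t_l,p_l)$ and the types of their parents by $z_l$. The mutation process has generator $\mathcal M$ and semigroup $U_t$.

The *record* of an individual consists of the type path of its ancestral line and of the times of the births in which that line took part. Two individuals have the same ancestor at depth $s$ exactly when their records share a birth time after $T-s$. So the marked genealogy is a function of the records. Let $\mathcal E_t$ be generated by the births up to time $t$ and by the records of their parents.

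**Lemma 2.2.** *Given $\mathcal E_t$, the records at time $t$ are i.i.d. Their type marginal $X_t$ satisfies*
$$\frac d{dt}X_t(f)=X_t(\mathcal Mf)-\mathrm{Cov}_{X_t}(a,f)\ \text{ between births},\qquad X_{t_l}=(1-p_l)X_{t_l-}+p_l\delta_{z_l}, \tag{2.1}$$
*and $z_l$ has conditional law $X_{t_l-}$.*

*Proof.* Between births, individuals mutate and die independently. The survivors are thus i.i.d., with the law conditioned on survival, and this gives the differential equation.

At a birth, the participating levels are independent of the records. The parent's record is one draw from the current law, and the other records remain i.i.d. and independent of it. After the birth, each level independently carries the parent's record with probability $p_l$, and one of the other records otherwise. □

In particular the marked genealogy is exchangeable. By Lemma 2.1(i), this holds for every $\Lambda$.

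Let $P$ be the joint law of $(t_l,p_l,z_l)_l$, of the marked genealogy of $n$ individuals, and of the sets $\mathcal P_l$ of its lineages which take part in the births. Define a second law $Q$ as follows.

- The $(t_l,p_l)$ are Poisson. Going backward, each lineage belongs to $\mathcal P_l$ independently with probability $p_l$, and the members of $\mathcal P_l$ merge.
- The lineages at time $0$ receive i.i.d. types with law $\mu$. These mutate along the tree, without selection.
- Going forward, $X$ solves (2.1) from $X_0=\mu$. If $\mathcal P_l\ne\emptyset$, then $z_l$ is the type of the participating lineages. Otherwise $z_l$ is drawn from $X_{t_l-}$.

Under $Q$ the marked genealogy has law $P^0_n$, although $X$ feels selection. Let $\xi^i_t$, $i\le N_{T-t}$, be the types of the lineages at time $t$.

**Proposition 2.3.** *We have $dP/dQ=e^{\mathcal A}$, where*
$$\mathcal A=\int_0^T\sum_{i\le N_{T-t}}\big(X_t(a)-a(\xi^i_t)\big)\,dt .$$

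*Proof.* Condition on the $(t_l,p_l)$. We propagate the formula forward in time, for all $n$ at once.

Suppose that there is no birth in $(t,t']$. Given $\mathcal E_t$, an individual survives this interval with probability $\exp(-\int_t^{t'}X_u(a)du)$. The records of the first $n$ survivors are therefore obtained from $n$ i.i.d. records at time $t$ by running independent mutation processes, and weighting each by
$$\exp\int_t^{t'}\big(X_u(a)-a(\xi_u)\big)\,du .$$
The product of these weights is the required factor.

At a birth, each of the first $n$ levels takes part with probability $p_l$, independently of the past. If $k\ge1$ of them do, the ancestors of these $n$ individuals are on the first $n-k+1$ levels, and one of them is the parent. If none does, the ancestors are on the first $n$ levels. The parent is then on a higher level, so its type is a conditionally independent draw from $X_{t_l-}$. These are the rules defining $Q$. □

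### 2.3 Looking backward

Here $E$ is finite and $m(z,z)=0$. We identify probability measures on $E$ with points $x=(x_z)$ of the simplex, and we put $\mathcal S_\gamma=\{x:\min_zx_z\ge\gamma\}$. The initial point has positive coordinates.

**Proposition 2.4.** *Given $(t_l,p_l,z_l)_l$, the marked genealogy has the following law. The types at time $T$ are i.i.d. with law $X_T$. Going backward, a lineage of type $z$ takes type $z'$ at rate $m(z',z)X_t(z')/X_t(z)$. At time $t_l$, each lineage of type $z_l$ takes part independently with probability $q_l=p_l/X_{t_l}(z_l)$, and the participants merge.*

*Proof.* Let $W_t=\prod_iX_t(\xi^i_t)$. Given the $(t_l,p_l)$, the joint density of $(z_l)$ and of the genealogy just described is the product of $\prod_lX_{t_l-}(z_l)$, of $W_T$, and of the backward transition weights. We follow $W$ along the tree.

Between jumps,
$$\frac d{dt}\log X_t(z)=X_t(a)-a(z)-m(z,E)+\sum_{z'}m(z',z)\frac{X_t(z')}{X_t(z)} .$$
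The last term cancels the backward holding rate. At a mutation from $z'$ to $z$, the jump of $W$ cancels the factor $X_t(z')/X_t(z)$.

Consider a birth after which there are $N$ lineages. Suppose that $i$ of them have type $z_l$ and that $k$ take part. Then (2.1) gives
$$W_{t_l}\,q_l^k(1-q_l)^{i-k}=p_l^k(1-p_l)^{N-k}\,W_{t_l-}\,X_{t_l-}(z_l)^{-\mathbf 1_{k\ge1}} .$$
Multiplying these relations, we obtain $e^{\mathcal A}$ times the density of $Q$. □

Let $\hat X$ follow the differential equation in (2.1) in reversed time, and jump from $x$ to $(x-p\delta_z)/(1-p)$ at rate $x_z\nu(dp)$. It is killed when it leaves the open simplex. Its law is denoted by $\hat{\mathbf P}_x$.

**Lemma 2.5.** *Let $F\ge0$ be a functional of paths on $[0,\delta]$ which vanishes unless the path stays in $\mathcal S_\gamma$. Then*
$$\int\mathbf E_x[F(X_{\delta-\cdot})]\,dx\le C\int\hat{\mathbf E}_x[F(\hat X)]\,dx ,$$
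*where $C$ does not depend on $\Lambda$ or $F$.*

*Proof.* Let $\varpi(dx)=dx/\prod_zx_z$. The map $x'=(1-p)x+p\delta_z$ has Jacobian $(1-p)^{|E|-1}$, so that
$$x_z\,\varpi(dx)=x'_z\,\varpi(dx').$$
The vector field in (2.1) has bounded divergence with respect to $\varpi$ on $\mathcal S_\gamma$. Both processes have the same constant total jump rate.

Fix the times, sizes and types of the jumps, and change variables from the initial point to the final point. The forward weight of the path becomes its backward weight, up to a factor $e^{O(\delta)}$. Finally, $\varpi(dx)\asymp dx$ on $\mathcal S_\gamma$. □

## 3 Equivalence with the neutral genealogy

In this section $\Lambda$ and $E$ are arbitrary.

**Theorem 3.1.** *For every $n$,*
$$\mathrm{Ent}(P^0_n|P^a_n)\le\frac{\alpha^2}4\Big(\frac T{\phi(2)}+\sum_{k=2}^n\Big(\frac k{\phi(k)}\Big)^2\Big). \tag{3.1}$$
*If (1.1) holds, then $P^a$ and $P^0$ are equivalent.*

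Two lemmas are needed. Let $\ell_k$ be the mean time during which a given element remains a singleton in the Λ-coalescent of $k+1$ elements. This sequence is nonincreasing, and $\ell_1=1/\phi(2)$. For $0<\delta\le T$, let $P^{a,\delta}$ be the law of the marked genealogy when deaths are switched off during $(T-\delta,T]$. Thus $P^{a,T}=P^0$.

**Lemma 3.2.** *Let $N$ be the block counting process of the neutral coalescent started from $n$ blocks. Then*
$$\mathrm{Ent}(P^{a,\delta}_n|P^a_n)\le\frac{\alpha^2}4\,\mathbf E\int_0^\delta N_s\,\ell_{N_s}\,ds .$$

*Proof.* The right-hand side is continuous in $\Lambda$, and entropy is lower semicontinuous. By Lemma 2.1(i), we may assume that $\Lambda$ has finite rate.

Take first $\delta=T$. Let $\mathcal B$ be generated by the $(t_l,p_l,\mathcal P_l)$. Under $Q$, given $\mathcal B$, each $\xi^i_t$ has law $\mu U_t$. Put
$$d_t(f)=\mu U_tf-\mathbf E_Q[X_t(f)\mid\mathcal B].$$
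By Proposition 2.3,
$$\mathrm{Ent}(P^0_n|P^a_n)\le\mathrm{Ent}(Q|P)=-\mathbf E_Q\mathcal A=\mathbf E_Q\int_0^TN_{T-t}\,d_t(a)\,dt .$$

We have $d_0=0$. A birth multiplies $d$ by $1-p_l$ if $\mathcal P_l\neq\emptyset$, and leaves it unchanged otherwise. Between births,
$$\frac d{dt}d_t(f)=d_t(\mathcal Mf)+\mathbf E_Q[\mathrm{Cov}_{X_t}(a,f)\mid\mathcal B].$$
Let $\pi(u,t)$ be the product of the $1-p_l$ over the births in $(u,t]$ with $\mathcal P_l\ne\emptyset$. Duhamel's formula gives
$$d_t(a)=\int_0^t\pi(u,t)\,\mathbf E_Q[\mathrm{Cov}_{X_u}(a,U_{t-u}a)\mid\mathcal B]\,du\le\frac{\alpha^2}4\int_0^t\pi(u,t)\,du .$$
Now $\pi(u,t)$ is the conditional probability that an extra lineage, started backward at time $t$, has not merged with the others by time $u$. The conditional mean of the last integral, given $N_{T-t}$, is therefore at most $\ell_{N_{T-t}}$. This settles the case $\delta=T$.

For $\delta<T$, condition on $\mathcal E_{T-\delta}$. The records at time $T-\delta$ are then i.i.d. Apply the first case on $[T-\delta,T]$, taking as the type of an individual the pair formed by its ancestor's record at time $T-\delta$ and its current type. The bound does not depend on the initial law, so we conclude by convexity of the entropy. □

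**Lemma 3.3.** *If $g\ge0$ is nonincreasing on $\{2,3,\dots\}$, then*
$$\mathbf E\int_0^\infty g(N_s)\phi(N_s)\mathbf 1_{N_s\ge2}\,ds\le\sum_{k=2}^ng(k). \tag{3.2}$$
*Moreover,*
$$\sum_{k=2}^n\frac{k\,\ell_k}{\phi(k)}\le\sum_{k=2}^n\Big(\frac k{\phi(k)}\Big)^2. \tag{3.3}$$

*Proof.* A merger of $j$ out of $N$ blocks lowers $\sum_{k=2}^Ng(k)$ by at least $(j-1)g(N)$. Dynkin's formula gives (3.2).

Let $L_n=\mathbf E\int_0^\infty N_s\mathbf 1_{N_s\ge2}ds$ be the mean length of the tree with $n$ leaves. Adding a leaf adds at least its external branch, so $L_k-L_{k-1}\ge\ell_{k-1}\ge\ell_k$. Hence (3.2), with $g(k)=k/\phi(k)$, gives
$$\sum_{k=2}^n\ell_k\le L_n\le\sum_{k=2}^n\frac k{\phi(k)}\qquad\text{for all }n.$$
Summation by parts against the nonincreasing sequence $k/\phi(k)$ gives (3.3). □

*Proof of Theorem 3.1.* Take $g(k)=k\ell_k/\phi(k)$, which is nonincreasing. The time spent with one block contributes at most $T\ell_1$ to the integral in Lemma 3.2. So (3.1) follows from the two lemmas.

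Assume (1.1). Letting $n\to\infty$ gives $\mathrm{Ent}(P^0|P^a)<\infty$, and hence $P^0\ll P^a$.

For the converse, Lemma 3.2 and (3.2) give, for every $k_0\ge2$,
$$\mathrm{Ent}(P^{a,\delta}|P^a)\le\frac{\alpha^2}4\Big(\delta k_0\ell_1+\sum_{k\ge2}g(k\vee k_0)\Big).$$
Since $g$ is monotone and summable, the last sum tends to $0$ as $k_0\to\infty$. By Pinsker's inequality, $P^{a,\delta}\to P^a$ in total variation as $\delta\to0$.

It remains to see that $P^{a,\delta}\ll P^0$. Under both laws, the genealogy down to depth $\delta$ is a Λ-coalescent independent of the past. It ends with $N_\delta<\infty$ blocks, whose ancestors occupy the first $N_\delta$ levels at time $T-\delta$. The whole marked genealogy is obtained from that of these $N_\delta$ individuals by the same kernel under both laws. Lemma 2.1(ii) concludes. □

## 4 Reconstruction of fitness

Throughout this section, $\Lambda\in\mathbf{CDI}$ and (1.1) fails. In particular $\Lambda(\{0\})=0$, since otherwise $\phi(n)\gtrsim n^2$.

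**Theorem 4.1.** *There are measurable functions $\Psi_i$ of the genealogy, depending only on $\Lambda$, with the following property. For every finite $E$, all $a,m,\mu$ and every $T>0$, almost surely*
$$\Psi_i(\Pi)=X_T(a)-a(\eta_T(i))\qquad\text{for all }i\ge1 .$$

We shall compare the mergers inside a clade with those in the whole tree, at well chosen values of the number of ancestors.

### 4.1 Choice of the scales

Let
$$h(u)=\frac1u\int(e^{-up}-1+up)\,\nu(dp).$$
Then $uh(u)$ is the usual branching mechanism associated with $\Lambda$, see [5], and $h(n)\asymp\phi(n)/n$. For $u=e^y$, put
$$H(y)=h(u),\qquad\rho(y)=H'(y)=\frac1u\int\big(1-(1+up)e^{-up}\big)\nu(dp),\qquad\omega(y)=H(y)e^{-y}.$$
The function $g(v)=1-(1+v)e^{-v}$ satisfies $g(v)\le e^{-v}-1+v$ and $0\le vg'(v)\le2g(v)$. Therefore
$$0<\rho\le H,\qquad|\rho'|\le\rho. \tag{4.1}$$
We also have
$$\omega(y)\asymp\int\min(p^2,p/u)\,\nu(dp),\qquad u\rho(y)\asymp\int\min(u^2p^2,1)\,\nu(dp), \tag{4.2}$$
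and $\omega$ decreases to $0$. Our assumptions read
$$\int^\infty\frac{dy}{H(y)}<\infty,\qquad\int^\infty\frac{e^y}{H(y)^2}\,dy=\infty. \tag{4.3}$$

The first condition forces $\rho$ to be unbounded. For integers $j$ with $e^j>\rho(1)$, let
$$y_j=\inf\{y\ge1:\rho(y)=e^j\},\qquad H_j=H(y_j).$$
By (4.1), $y_{j+1}-y_j\ge1$ and $H_j\ge e^j$. For the indices $j$ such that $y_{j-1}$ is defined, put
$$\sigma_j=e^{y_{j-1}+j}H_j^{-3}.$$
This will be the squared signal to noise ratio at scale $y_j$. The next lemma is what allows us to make no regularity assumption on $\Lambda$.

**Lemma 4.2.** $\sum_j\sigma_j=\infty$.

*Proof.* Put $b_j=e^{y_j}H_j^{-2}$, $c_j=e^{-j}H_j$ and $d_j=y_{j+1}-y_j$. For $y\in[y_j,y_{j+1}]$ we have $\rho(y)\le e^{j+1}$ and $H(y)\ge H_j$. Hence
$$H_{j+1}\le H(y)\big(1+e(y_{j+1}-y)/c_j\big).$$
As $c_j\ge1$, it follows that $\int_{y_j}^{y_{j+1}}e^yH^{-2}dy\lesssim b_{j+1}$. So $\sum b_j=\infty$ by (4.3). It also follows that
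$$b_{j+1}/b_j\ge e^{d_j}(1+ed_j/c_j)^{-2}.$$

Call $j$ *good* if $c_j<20$ and $d_j<20$. If $j$ is not good, the last bound and $d_j\ge1$ give $b_{j+1}\ge2b_j$. If $j$ is good, then $H_{j+1}\asymp H_j\asymp e^j$, and so $\sigma_{j+1}\asymp b_j$. When there are infinitely many good indices, $\sum_jb_j\le2\sum_{j\text{ good}}b_j$, and we are done.

Otherwise $b_j\gtrsim2^j$. Since $b_j\le e^{y_j-2j}$, we get $y_j\ge8j/3-C$, that is $y_j-2j\ge y_j/4-C$. Also $H(y)\lesssim e^jy$ on $[1,y_{j+1}]$. Therefore
$$\sigma_{j+1}\gtrsim e^{y_j/4}\,y_{j+1}^{-3}.$$
If $(\sigma_j)$ were bounded, we would have $y_{j+1}\gtrsim e^{y_j/12}$. In particular $y_{j+1}\ge3y_j$ for large $j$, and
$$\int_{y_j}^{y_{j+1}}\frac{dy}H\gtrsim e^{-j}\log\frac{y_{j+1}}{y_j}\gtrsim e^{-j}y_j\to\infty.$$
This contradicts (4.3). □

### 4.2 The statistic

Fix a smooth nondecreasing function $\chi_0$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/4,\infty)$. For a finite set $\mathcal J$ of indices, put $y_*=y_{\min\mathcal J}$ and
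$$w_j=\sigma_jH_j^2,\qquad\Gamma(y)=\sum_{j\in\mathcal J}w_j\chi_0(y-y_j),\qquad M=\int\frac\Gamma{H^2}\,dy,\qquad S=\sum_{j\in\mathcal J}\sigma_j .$$
By (4.1), $M\gtrsim S$. We call $\mathcal J$ *$\kappa$-admissible* if
$$\omega(y_*)\le\kappa^2,\qquad\int_{y_*}^\infty\frac{dy}H\le\kappa^3,\qquad S\ge1/\kappa. \tag{4.4}$$
By Lemma 4.2, such sets exist for every $\kappa>0$.

The function $\Gamma'$ is supported by the disjoint *windows* $[y_j,y_j+1/4]$, $j\in\mathcal J$. For $y$ in the $j$-th window, let
$$\theta=e^{y_{j-1}-y_j},\qquad\rho^*(y)=\rho(y)-\rho(y+\log\theta).$$
By (4.1), $\rho^*(y)\asymp\rho(y)\asymp e^j$ there. Finally, let
$$F_\theta(k)=\theta^{-1}\big(1-(1-\theta)^k\big)-\mathbf 1_{k\ge1},$$
so that $0\le F_\theta(k)\le\min((k-1)^+,1/\theta)$.

Let $A$ be either a clade of $\Pi_t$ or a subset of $E$. A lineage *belongs to $A$* if its block is contained in $A$, respectively if its current type is in $A$. For a clade, only depths up to $t$ are considered. Define
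$$\Phi_{\mathcal J}(A)=\frac1M\sum_{\text{mergers}}\frac{\Gamma'(y)}{\rho^*(y)}\,F_\theta(k)\Big(\frac{\mathbf 1\{\text{the merging lineages belong to }A\}}{N^A}-\frac1N\Big). \tag{4.5}$$
Here $k$ is the number of merging lineages. The numbers $N$ and $N^A$ count all lineages and those belonging to $A$, just before the merger in backward time, and $y=\log N$. Terms with $y$ outside the windows are zero, and $0/0=0$.

For $A\subset E$ and $x(A)=\sum_{z\in A}x_z>0$, let
$$r_A(x)=x(a)-x(a\mathbf 1_A)/x(A)$$
be the mean relative fitness of $A$. We shall show that (4.5) estimates it.

### 4.3 The backward process

Fix $E$, $a$ and $m$, a nonempty set $A\subset E$, and $\gamma,\delta\in(0,1]$. We assume $|E|\ge2$, the other case being trivial. In this subsection, constants may depend on these data and on $\Lambda$. They do not depend on $\kappa$, on the $\kappa$-admissible set $\mathcal J$, or on the parameters $n$ and $\varepsilon$ below. We take $\kappa\le\gamma$ small enough, and $n$ large given $\mathcal J$.

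Consider a sample of size $n$ in the model driven by $\Lambda_\varepsilon$, where $n^2\Lambda((0,\varepsilon])\le1$. The functions $H$, $\rho$, $\Gamma$ are still those of $\Lambda$. Run $\hat X$, and run the lineages along it according to Proposition 2.4. Let $N^z$ be the number of lineages of type $z$. The pair $(x,(N^z))$ is then a Markov process.

Put $p_0=\gamma/16$. Births with $p>p_0$ occur at a constant rate, which is $O(1)$. We suppress them, and we shall stop at the first of them. Let $\nu'$ be the restriction of $\nu$ to $(\varepsilon,p_0]$.

We write $\mathcal L$ for the resulting generator, $\nabla f$ for the increment of $f$ at a jump, and $\langle\cdot\rangle$ for integration against the jump rates. Set
$$y=\log N,\qquad u_A=\frac{N^A}{x(A)},\qquad\Delta_A=\log\frac{u_A}N,\qquad D^2=\sum_{z\in E}\Delta_z^2 .$$
Note that $\Delta_E=0$ and $|\Delta_A|\le D$. Unless stated otherwise, $H$, $\rho$ and $\omega$ are evaluated at $y$.

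**Lemma 4.3.** *Suppose that $x\in\mathcal S_\gamma$, $D\le\kappa$ and $y\ge y_*$. Then*
$$-C\le\nabla y\le0,\qquad\langle(\nabla y)^2\rangle\lesssim1,\qquad\mathcal Ly=-H+O(1+\rho D^2), \tag{4.6}$$
$$\langle(\nabla\Delta_A)^2\rangle\lesssim\omega+D^2,\qquad\mathcal L\Delta_A=r_A(x)-\rho\Delta_A+O(\kappa+\rho D^2). \tag{4.7}$$
*Suppose in addition that $y$ is in the $j$-th window. At a birth of type $z$ with $k$ participants, let $Z=F_\theta(k)(\mathbf 1_{z\in A}/N^A-1/N)$. Then*
$$\langle Z\rangle=\rho^*(y)\Delta_A+O\big(\rho D^2+\omega(y_{j-1})\big),\qquad\langle Z^2\rangle\lesssim e^{j-y_{j-1}}. \tag{4.8}$$

*Proof.* All the $N^z$ and $u_z$ are comparable to $N$. Births of type $z$ occur at rate $x_z\nu'(dp)$. The number $k$ of participants is binomial with parameters $N^z$ and $q_z=p/x_z\le1/16$. Put $k'=(k-1)^+$.

**Step 1: an integral.** For $0<\theta\le1$ with $y_\theta:=y+\log\theta\ge1$, let
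$$I_A(\theta)=\sum_{z\in A}\frac{x_z}{N^A}\int\frac{1-(1-\theta q_z)^{N^z}}\theta\,\nu'(dp),\qquad c_\varepsilon=\int_{p>\varepsilon}p\,\nu(dp).$$
We claim that
$$I_A(\theta)=c_\varepsilon-H(y_\theta)-\rho(y_\theta)\Delta_A+O\big(\rho(y_\theta)D^2+\omega(y_\theta)\big). \tag{4.9}$$

Recall that $0\le e^{-iq}-(1-q)^i\le iq^2e^{-iq}$. By (4.2), replacing $(1-\theta q_z)^{N^z}$ by $e^{-\theta u_zp}$ costs $O(\omega(y_\theta))$. Next, for $v=\theta u_z$,
$$\int\frac{1-e^{-vp}}v\,\nu'(dp)=c_\varepsilon-h(v)+O\big(v\Lambda((0,\varepsilon])+1/v\big),$$
and this error is also $O(\omega(y_\theta))$. Hence
$$I_A(\theta)=c_\varepsilon-\sum_{z\in A}\frac{N^z}{N^A}H(y_\theta+\Delta_z)+O(\omega(y_\theta)).$$
The identity $e^{-\Delta_A}=\sum_{z\in A}(N^z/N^A)e^{-\Delta_z}$ shows that $\sum_{z\in A}(N^z/N^A)\Delta_z=\Delta_A+O(D^2)$. Taylor's formula and (4.1) now give (4.9).

**Step 2: proof of (4.6) and (4.8).** A merger does not affect the lineages of the other types, so $\nabla y=\log(1-k'/N)$ is bounded. Since $\mathbf E k'^2\le(N^zq_z)^2$, we have $\langle(\nabla y)^2\rangle\lesssim1$. Moreover
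$$\langle k'\rangle/N=\int p\,\nu'(dp)-I_E(1),$$
and (4.9) gives (4.6).

Next, $\mathbf EF_\theta(k)=\theta^{-1}(1-(1-\theta q_z)^{N^z})-(1-(1-q_z)^{N^z})$. Thus
$$\langle Z\rangle=I_A(\theta)-I_A(1)-I_E(\theta)+I_E(1),$$
and (4.9) gives the first half of (4.8). For the second half, (4.2) yields
$$\langle Z^2\rangle\lesssim N^{-2}\int\min(N^2p^2,\theta^{-2})\,\nu(dp)\asymp\rho(y_\theta)e^{-y_\theta}.$$

**Step 3: the effect of births on $\Delta_A$.** At a birth of type $z$, we have $\nabla\log u_A=\log(1-p)+\zeta_A$, where
$$\zeta_A=\mathbf 1_{z\in A}\log(1+Y),\qquad Y=\frac{p(u_A-u_z)+(N^zq_z-k')}{N^A(1-p/x(A))}.$$
So $\nabla\Delta_A=\zeta_A-\zeta_E$. The term $\log(1-p)$, which is common to all types, has cancelled.

Since $\mathbf E(N^zq_z-k')^2\le4\min((N^zq_z)^2,N^zq_z)$, we have
$$\mathbf EY^2\lesssim p^2D^2+\min(p^2,p/N).$$
If $Y\ge-1/2$, then $\log(1+Y)=Y+O(Y^2)$. Otherwise $k\ge N^z/2+1$, an event of probability at most $16q_z^22^{-N^z}$, and on it $|\log(1+Y)|\le\log N$. This event contributes $O(p^2/N)$ to the first two moments.

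We also have $\mathbf E(N^zq_z-k')=1-(1-q_z)^{N^z}$ and $\sum_{z\in A}x_z(u_A-u_z)=0$. With (4.2), it follows that
$$\langle\zeta_A^2\rangle\lesssim\omega+D^2,\qquad\langle\zeta_A\rangle=I_A(1)+O(\omega+D^2).$$
By (4.9), births contribute $-\rho\Delta_A+O(\kappa+\rho D^2)$ to $\mathcal L\Delta_A$.

**Step 4: selection and mutation.** In reversed time, selection changes $\log x(A)$ at rate $-r_A(x)$. It therefore contributes $r_A(x)$ to $\mathcal L\Delta_A$.

Mutation changes $N^z$ at mean rate $\sum_{z'}(u_{z'}x_zm(z,z')-u_zx_{z'}m(z',z))$. It changes $x_z$ at the rate given by the same expression with every $u$ replaced by $1$. Since $u_z/u_A=1+O(D)$, mutation contributes $O(D+1/N)$ to $\mathcal L\Delta_A$, and $O(1/N)$ to $\langle(\nabla\Delta_A)^2\rangle$. As $1/N\lesssim\omega\le\kappa^2$, this proves (4.7). □

Let $r^n_A$ be the value of $r_A$ at the empirical type distribution of the sample, with $r_A^n=0$ if the sample misses $A$.

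**Proposition 4.4.** *If $\kappa$ is small and $\mathcal J$ is $\kappa$-admissible, then for all large $n$, all $\varepsilon$ as above and all $x^0\in\mathcal S_{2\gamma}$,*
$$\hat{\mathbf P}_{x^0}\big(\hat X\text{ is alive at time }\delta,\ |\Phi_{\mathcal J}(A)-r^n_A|>\kappa^{1/8}\big)\lesssim\kappa^{1/4}.$$

*Proof.* With probability $1-o(1)$ as $n\to\infty$, the initial value of $D$ is at most $n^{-1/3}$. We condition on such an initial state. Then $r^n_A=r+o(1)$, where $r=r_A(x^0)$. The initial values of the functions to which we apply Dynkin's formula in Steps 3 and 4 are $o(1)$, and we omit them.

**Step 1: weights.** Let $\chi(y)=1/(1+e^{-3y})$, and put
$$\tilde\Gamma(y)=\sum_{j\in\mathcal J}w_j\chi(y-y_j),\qquad G=\frac\Gamma H,\qquad\tilde G=\frac{\tilde\Gamma}H,\qquad B=\tilde\Gamma'+\tilde G\rho .$$
The functions $\log\tilde\Gamma$ and $\log H$ are Lipschitz, with absolute constants. For $g\in\{G,\tilde G\}$, (4.1) gives
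$$|g|+|g'|+|g''|\lesssim\tilde G,\qquad|g'|H\lesssim B.$$
Also $\Gamma'\lesssim B$. By (4.6), in the region of Lemma 4.3,
$$\mathcal Lg=-g'H+O(\tilde G+BD^2),\qquad|\nabla g|\lesssim\tilde G\,|\nabla y|. \tag{4.10}$$

We have $H(y)\ge H_j\min(1,e^{y-y_j})$. This gives
$$\int\frac{\tilde\Gamma}{H^2}\,dy\lesssim M,\qquad\text{and hence}\qquad\sup\frac{\tilde\Gamma}{H^2}\lesssim M. \tag{4.11}$$
It also gives $\chi(y-y_j)H(y)^{-1}e^{-y/2}\le H_j^{-1}e^{-y_j/2}e^{-|y-y_j|/2}$. The $y_j$ are $1$-separated, and $w_j^2H_j^{-2}e^{-y_j}\le\sigma_j$. Therefore
$$\int\frac{\tilde\Gamma^2}{H^2}\,e^{-y}\,dy\lesssim S. \tag{4.12}$$

**Step 2: stopping.** Let $\tau$ be the first time at which one of the following occurs:

- (a) $y<y_*$;
- (b) $D>\kappa$ or $|x-x^0|>\kappa$;
- (c) $\tilde GD^2>\sqrt\kappa\,M$;
- (d) a birth with $p>p_0$ is due, or time $\delta$ is reached.

Lemma 4.3 applies before $\tau$.

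Suppose that $g>0$ and that $\log g$ is Lipschitz with an absolute constant. By (4.6), the generator applied to $\int_y^\infty g$ is at least $cgH$. Dynkin's formula then gives
$$\mathbf E\int_0^\tau gH\,ds\lesssim\int_{y_*}^\infty g\,dy .$$
Together with (4.4), (4.11) and (4.12), this yields
$$\mathbf E\tau\lesssim\kappa^3,\qquad\mathbf E\int_0^\tau\tilde G\,ds\lesssim M,\qquad\mathbf E\int_0^\tau\tilde G^2\omega\,ds\lesssim S. \tag{4.13}$$
Taking $g(y)=e^{-|y-y_j|}$ shows that the mean time spent in the $j$-th window before $\tau$ is $O(1/H_j)$.

**Step 3: an a priori bound.** By (4.7), applied to the singletons of $E$,
$$\mathcal LD^2=-2\rho D^2+O(\kappa+\kappa\rho D^2).$$
Combine this with (4.10), and note that $2\tilde G\rho+\tilde G'H=B$. The cross term $\langle\nabla\tilde G\,\nabla D^2\rangle$ is $O(\kappa^2\tilde G)$. For small $\kappa$ we obtain
$$\mathcal L(\tilde GD^2)\le-\tfrac12BD^2+C\kappa\tilde G .$$
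Hence, by (4.13),
$$\mathbf E\big[(\tilde GD^2)_\tau\big]+\mathbf E\int_0^\tau BD^2\,ds\lesssim\kappa M. \tag{4.14}$$

So (c) occurs at time $\tau$ with probability $O(\sqrt\kappa)$. The jumps of $x$ are centred and of size $O(p)$, so $\mathcal L|x-x^0|^2\le C$. Also $\mathcal LD^2\le C$. Thus (b) has probability $O(\mathbf E\tau/\kappa^2)=O(\kappa)$. Finally, (d) has probability $O(\kappa^3)$. Outside an event of probability $O(\sqrt\kappa)$, therefore, only (a) occurs at time $\tau$.

**Step 4: identification of $r$.** Let $V(y)=\int_y^\infty\Gamma H^{-2}$ and
$$f=G(y)\Delta_A-rV(y).$$
Before $\tau$ we have $1/H\lesssim\kappa$, by (4.4). So (4.6) gives $\mathcal LV=G+O(\kappa\tilde G)$.

We have $r_A(x)=r+O(\kappa)$ and $G\rho+G'H=\Gamma'$. The cross term $\langle\nabla G\,\nabla\Delta_A\rangle$ is $O(\kappa\tilde G)$, by the Cauchy–Schwarz inequality. Hence (4.7) and (4.10) give
$$\mathcal Lf=-\Gamma'\Delta_A+O(\kappa\tilde G+BD^2).$$
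By (4.13) and (4.14), the integral of the error up to time $\tau$ is $O(\kappa M)$ in $L^1$.

Using (4.11) and the fact that (c) has not yet occurred, we also have
$$\langle(\nabla f)^2\rangle\lesssim\tilde G^2(\omega+D^2)+(\tilde\Gamma/H^2)^2\lesssim\tilde G^2\omega+\sqrt\kappa\,M\tilde G .$$
Since $S\lesssim\kappa M^2$, the martingale part of $f$ at time $\tau$ has variance $O(\sqrt\kappa M^2)$.

In case (a), $f_\tau=-rM$. By the inequalities of Markov and Chebyshev,
$$\Big|\int_0^\tau\Gamma'(y)\Delta_A\,ds-rM\Big|\le\tfrac13\kappa^{1/8}M \tag{4.15}$$
outside an event of probability $O(\kappa^{1/4})$.

**Step 5: the statistic.** In case (a), no merger after $\tau$ contributes to (4.5). By (4.8), the sum in (4.5) up to time $\tau$ equals $\int_0^\tau\Gamma'\Delta_A\,ds$ plus three terms.

The first is $O(\int_0^\tau\Gamma'D^2ds)$, which is $O(\kappa M)$ in $L^1$ by (4.14).

The second comes from the error $\omega(y_{j-1})$. Its $L^1$ norm is at most a constant times
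$$\sum_{j\in\mathcal J}w_je^{-j}\,\frac{\omega(y_{j-1})}{H_j}\le\sum_j\frac1{H_j}\lesssim1\lesssim\kappa M .$$

The third is a martingale. Its variance is at most a constant times
$$\sum_{j\in\mathcal J}w_j^2e^{-2j}\,\frac{e^{j-y_{j-1}}}{H_j}=S\lesssim\kappa M^2 .$$

Together with (4.15), these bounds prove the proposition. □

### 4.4 Back to the infinite population

Fix once and for all $\kappa_k=2^{-k}$ and $\kappa_k$-admissible sets $\mathcal J_k$, and write $\Phi_k=\Phi_{\mathcal J_k}$. These statistics depend only on $\Lambda$.

For the whole population, $N_s$ is finite for $s>0$ and tends to infinity as $s\to0$. This has two consequences. First, $\Phi_k$ computed from the first $n$ individuals is eventually constant in $n$, and equal to its value for the whole population. Second, for every $\delta>0$, when $k$ is large $\Phi_k$ involves only depths less than $\delta$.

**Lemma 4.5.** *For each $t>0$, the support of $X_t$ is a.s. closed under mutation.*

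*Proof.* Fix $z\in E$ and let $\iota_t=\sum_{z'}X_t(z')m(z',z)$. In the model driven by $\Lambda_\varepsilon$, apply the generator of $X$ to $f(v)=(1-v)^n/n$, where $v=X_t(z)$.

Births with $p>1/2$ contribute $O(1/n)$. For the other births we may subtract the linear terms, which cancel. Upward jumps then contribute at most $v(1-v)^n\phi(n)/n\le\phi(n)/n^2$. Downward jumps contribute at most $Cv^2n(1-v/2)^{n-2}=O(1/n)$. The drift contributes $-(1-v)^{n-1}\iota_t+O(1/n)$. So, for every $T$,
$$\mathbf E\int_0^T(1-X_t(z))^{n-1}\iota_t\,dt\lesssim\frac1n+\frac{\phi(n)}{n^2}.$$
The left-hand side involves only samples of size $n$, so the bound persists as $\varepsilon\to0$.

Now let $n\to\infty$. Since $\phi(n)/n^2\asymp\omega(\log n)\to0$, we get $\iota_t\mathbf 1_{X_t(z)=0}=0$ a.s., for almost every $t$. Lemma 2.1(iii) extends this to every $t>0$. □

**Proposition 4.6.** *For finite $E$, almost surely $\Phi_k(A)\to r_A(X_T)$ for every $A\subset E$ with $X_T(A)>0$.*

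*Proof.* Fix $A$. Let $\mathcal Z$ be the event that $X_T(A)>0$ and the convergence fails.

**Step 1.** Suppose first that $T=\delta\le1$. We claim that
$$\mathbf P_x(\mathcal Z)\le C_0\delta/\gamma^2\qquad\text{for all }x\in\mathcal S_{4\gamma}, \tag{4.16}$$
where $C_0$ depends only on $\Lambda$, $|E|$, $\alpha$ and $\bar m$.

Under $\Lambda_\varepsilon$, the coordinates of $X$ have bounded drift and bounded quadratic variation rate, uniformly in $\varepsilon$. Started in $\mathcal S_{3\gamma}$, the process therefore leaves $\mathcal S_{2\gamma}$ before time $\delta$ with probability at most $C_0\delta/\gamma^2$.

For a sample of size $n$, let
$$\Omega=\bigcup_{k=k_0}^{k_1}\big\{|\Phi_k(A)-r^n_A|>\kappa_k^{1/8}\big\}.$$
Let $O\subset\mathcal S_{3\gamma}$ be a Borel set, of volume $|O|$. Take $k_0$ large, then $n$ large, then $\varepsilon$ small. Proposition 2.4, Lemma 2.5 and Proposition 4.4 give
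$$\int_O\mathbf P^{\Lambda_\varepsilon}_x(\Omega)\,dx\le|O|\,\frac{C_0\delta}{\gamma^2}+C\sum_{k\ge k_0}\kappa_k^{1/4}.$$

Let $\varepsilon\to0$, using Lemma 2.1(i). Next let $n\to\infty$, using Fatou's lemma and the fact that $r^n_A\to r_A(X_\delta)$ on $\{X_\delta(A)>0\}$. Finally let $k_1\to\infty$, and then $k_0\to\infty$. We obtain
$$\int_O\mathbf P_x(\mathcal Z)\,dx\le|O|\,C_0\delta/\gamma^2.$$
So the bound in (4.16) holds for almost every $x\in\mathcal S_{3\gamma}$. By Lemma 2.1(iii), $\mathbf P_x(\mathcal Z)$ is continuous in $x$, and the claim follows.

**Step 2.** Let $T$ be arbitrary, and let $\delta<\min(1,T)$. The event $\mathcal Z$ depends only on the marked genealogy down to depth $\delta$. Given $X_{T-\delta}$, the types at time $T-\delta$ are i.i.d. By Lemma 4.5, we may restrict the type space to the support of $X_{T-\delta}$.

Let $4\gamma(x)$ be the smallest positive coordinate of $x$. Then (4.16) gives
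$$\mathbf P(\mathcal Z)\le\mathbf E\min\big(1,\,C_0\delta/\gamma(X_{T-\delta})^2\big).$$
As $\delta\to0$, the law of $X_{T-\delta}$ converges in total variation to that of $X_T$, by Lemma 2.1(iii). So the right-hand side tends to $0$. □

We are now ready to remove the types from the statistic.

*Proof of Theorem 4.1.* Fix $0<t\le T$. At time $T-t$, give the individuals independent uniform labels in $\{1,\dots,L\}$. Labels are inherited, do not mutate and do not affect death rates. Apply Proposition 4.6 on $[T-t,T]$, conditionally on $X_{T-t}$, with type space $E\times\{1,\dots,L\}$ and with the sets $A=E\times\{l\}$.

The partition $\Pi_t$ is exchangeable and has finitely many blocks, so each block has a positive frequency. With probability tending to one as $L\to\infty$, the ancestors of these blocks have distinct labels. On that event, the lineages belonging to the sets $A$ are those belonging to the clades. It follows that, almost surely, for every clade $C$ of $\Pi_t$,
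$$\lim_k\Phi_k(C)=X_T(a)-\bar a(C), \tag{4.17}$$
where $\bar a(C)$ is the limiting average of $a(\eta_T(j))$ over $j\in C$. The left-hand side is a function of $\Pi$.

Let $C_t(i)$ be the clade of $i$ at depth $t$. Let $f_t(i)$ be the fraction of its members whose ancestral line carries a mutation at a depth less than $t$. By exchangeability, $\mathbf Ef_t(i)$ is the probability that the line of individual $1$ carries such a mutation. This is at most
$$\bar m\int_0^t\mathbf ER^1_s\,ds\le\bar m\,te^{\alpha t}.$$
Hence $f_{2^{-l}}(i)\to0$ a.s. as $l\to\infty$.

For small $t$, individual $i$ has the type of its ancestor at depth $t$, and then
$$|\bar a(C_t(i))-a(\eta_T(i))|\le\alpha f_t(i).$$
By (4.17), the functions
$$\Psi_i(\Pi)=\lim_{l\to\infty}\ \lim_{k\to\infty}\Phi_k\big(C_{2^{-l}}(i)\big),$$
set to $0$ when a limit does not exist, have the required property. □

## 5 The dichotomy, special case of the Beta-coalescents

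**Corollary 5.1.** *Let $\Lambda\in\mathbf{CDI}$. Suppose that $E$ is finite, the mutation is irreducible and $a$ is not constant. If (1.1) holds, the law of $\Pi$ is equivalent to that of the Λ-coalescent on $[0,T]$. Otherwise the two laws are mutually singular.*

*Proof.* The first assertion follows from Theorem 3.1. If (1.1) fails, Lemma 4.5 shows that all types are a.s. present at time $T$. By Theorem 4.1, some $\Psi_i(\Pi)$ is then nonzero. The same theorem, with $a\equiv0$, shows that all the $\Psi_i$ vanish a.s. for the Λ-coalescent. □

Since the initial law is arbitrary, this corollary extends by conditioning to every exchangeable initial configuration. In particular it applies to a population in equilibrium.

**Corollary 5.2.** *Consider the two-type model of [2], with $\Lambda\in\mathbf{CDI}$, $\alpha>0$ and both types initially present.*

1. *If (1.1) holds, the laws of $\Pi$ for all values of $\alpha$ are equivalent. In particular, no function of $\Pi$ recovers $\alpha$ almost surely on the event that fixation has not occurred.*
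2. *If (1.1) fails, then on the event that fixation has not occurred by time $T$, the tree $\Pi$ a.s. determines $\alpha$, the frequency $X_T(b)$ and the type of every individual.*

*Proof.* For the first part, Theorem 3.1 shows that the laws of the marked genealogy are all equivalent to $P^0$. The event of no fixation is determined by the marked genealogy and has positive probability. So no function can be a.s. equal on it to two different values of $\alpha$.

For the second part, on this event $\Psi_i=\alpha X_T(b)>0$ for the individuals of type $B$, and $\Psi_i=-\alpha(1-X_T(b))<0$ for those of type $b$. □

For the Beta$(2-\beta,\beta)$-coalescent with $1<\beta<2$, we have $\phi(n)\asymp n^\beta$. So (1.1) holds if and only if $\beta>3/2$, and the critical value $\beta=3/2$ lies on the side where fitness can be reconstructed. For fixed $T$, the bound (3.1) becomes
$$\mathrm{Ent}(P^0_n|P^a_n)\lesssim\alpha^2\times\begin{cases}1,&\beta>3/2,\\ \log n,&\beta=3/2,\\ n^{3-2\beta},&1<\beta<3/2.\end{cases}$$
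By Pinsker's inequality, when $\beta<3/2$ no test based on $n$ individuals detects selection of strength $o(n^{\beta-3/2})$. This is so even if their whole marked genealogy is known.

**Remark 5.3.** Under (1.1), every almost sure property of the neutral marked genealogy holds under any bounded selection. One example is the speed of coming down from infinity found in [5]. Also, the laws of $X_T$ with and without selection are equivalent, even in cases where the laws of the paths $(X_t)_{t\le T}$ are singular.

**Remark 5.4.** Theorem 4.1 is proved for finitely many types and for $\Lambda\in\mathbf{CDI}$. For coalescents which stay infinite we obtain the bound (3.1), but no dichotomy. Frequency-dependent selection is not covered.
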